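\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage[a4paper,total={15cm,23cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}
\def\FF{\mathbb{F}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fk{\mathfrak{k}}\def\fp{\mathfrak{p}}
\def\fb{\mathfrak{b}}\def\fn{\mathfrak{n}}\def\fq{\mathfrak{q}}\def\ft{\mathfrak{t}}
\def\fs{\mathfrak{s}}\def\fe{\mathfrak{e}}\def\ff{\mathfrak{f}}
\def\fso{\mathfrak{so}}\def\fsu{\mathfrak{su}}\def\fsl{\mathfrak{sl}}\def\fsp{\mathfrak{sp}}
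\def\cO{\mathcal{O}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Disp{Disp}

\title{Anisotropic automorphisms of spherical buildings over local fields and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automorphism of a spherical building is \textit{anisotropic} if it maps every chamber to an opposite chamber. We classify these automorphisms for the buildings of all real simple Lie algebras of rank at least~$2$. For split buildings we decide when they exist over $p$-adic fields and, outside seven types of small rank, we prove a local--global principle for them over number fields.
\end{abstract}

\section*{Introduction}

The \textit{displacement spectrum} of an automorphism $\theta$ of a spherical building is the set $\Disp(\theta)$ of Weyl distances $\delta(C,\theta C)$, where $C$ runs over the chambers. With respect to the longest element $w_0$ there are two extremes: $\theta$ is \textit{domestic} if $w_0\notin\Disp(\theta)$, and \textit{anisotropic} if $\Disp(\theta)=\{w_0\}$. The first extreme is the subject of a long series of papers, in which Parkinson and Van Maldeghem treat the Moufang hexagons in~\cite{PVM:II} and type $\sE_8$ in~\cite{PVM:V}. Building on this series, Neyt, Parkinson and Van Maldeghem~\cite{NPV} study the \textit{uniclass} automorphisms, whose spectrum is a single twisted conjugacy class. They show that such an automorphism either belongs to an explicit list or is anisotropic. The anisotropic automorphisms are left unclassified.

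Domestic automorphisms are recognised by what they fix, but an anisotropic automorphism fixes nothing. Its existence is an arithmetic question: a duality of a projective space is anisotropic precisely when an associated quadratic form is. Devillers, Parkinson and Van Maldeghem~\cite{DPV} proved that finite thick irreducible buildings of rank at least $3$ have no anisotropic automorphisms, which corresponds to the isotropy of ternary forms over finite fields. In this paper we prove the statements that correspond to the theory of quadratic forms over the reals, the $p$-adic fields and number fields.

Let $\Delta(\fg)$ be the building of a semisimple Lie algebra $\fg$ over a field $\FF$ of characteristic~$0$. Our automorphisms are those induced by $\Aut(\fg)$. If $\fg$ is absolutely simple of $\FF$-rank at least $2$ and $\FF$ is $\RR$, $\QQ$ or $\QQ_p$, then these are all the automorphisms of the building, by~\cite[Theorem~5.8]{Tits}. Our main theorem is the following. It includes complex Lie algebras regarded as real ones.

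\begin{thm1}\label{thm:real}
Let $\fg$ be a real simple Lie algebra of real rank at least $2$. Then $\theta\in\Aut(\fg)$ is anisotropic on $\Delta(\fg)$ if and only if
$$
\theta=\sigma\exp(\ad Y),
$$
where $\sigma$ is a Cartan involution, with decomposition $\fg=\fk\oplus\fp$, and $Y\in\fk$ is such that all eigenvalues of $\ad Y$ on $\fp$ have modulus less than $\pi$. The pair $(\sigma,Y)$ is determined by~$\theta$.
\end{thm1}

With~\cite{NPV} this completes the classification of uniclass automorphisms in $\Aut(\fg)$. The restriction on the rank is necessary (see Section~\ref{sec:comments}). Two consequences are immediate.

\begin{cor1}
For $\fg$ as in Theorem~\ref{thm:real}, the anisotropic automorphisms form a connected subset of $\Aut(\fg)$, and the anisotropic involutions are exactly the Cartan involutions.
\end{cor1}

Over $p$-adic fields, split buildings have anisotropic automorphisms only in small rank.

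\begin{thm1}\label{thm:padic}
Let $\fg$ be a split simple Lie algebra of rank at least $2$ over a finite extension of $\QQ_p$. Then $\Aut(\fg)$ contains an anisotropic automorphism if and only if $\fg$ has type $\sA_2$, $\sA_3$, $\sB_2$, $\sB_3$, $\sD_4$ or $\sG_2$.
\end{thm1}

Suppose that $\fg$ is split and that $\theta$ acts on types as opposition does. For each node $s$ of the diagram there is a quadratic form $f_s$ on the corresponding fundamental module, whose zeros among the extremal vectors are the vertices of type $s$ that are not mapped to opposites (see Section~\ref{sec:forms}). Let $s_0$ be the node $4$ in type $\sF_4$ and the node $1$ otherwise, in Bourbaki labelling. In type $\sA_n$ the next result is Meyer's theorem.

\begin{thm1}\label{thm:global}
Let $\fg$ be a split simple Lie algebra over a number field, of type $\sE_6$, $\sE_7$, $\sE_8$, $\sF_4$, $\sA_n$ $(n\geq4)$, $\sB_n$ $(n\geq5)$, $\sC_n$ $(n\geq3)$ or $\sD_n$ $(n\geq5)$. Let $\theta\in\Aut(\fg)$.
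\begin{compactenum}[$(1)$]
\item $\theta$ is anisotropic if and only if it fixes no simplex, acts on types as opposition, and there is a real place at which $f_{s_0}$ does not change sign on the real extremal vectors.
\item Suppose that the fixed subalgebra of $\theta$ is toral, as it is when $\theta$ is regular semisimple. Then $\theta$ is anisotropic if and only if it has the form given in Theorem~\ref{thm:real} at some real place.
\end{compactenum}
\end{thm1}

The closest earlier work to Theorem~\ref{thm:real} concerns the crown domain of Akhiezer and Gindikin~\cite{AG}. Barchini~\cite{Bar} and Huckleberry~\cite{Huc} identified the crown with the Iwasawa domain, which is the component of the base point in a set defined by transversality of complex flags. For complex $\fg$ this describes the component of $\sigma$ in the set of anisotropic automorphisms. Matsuki~\cite{Mat} extended one of the two inclusions to real symmetric pairs, and the ``if'' half of Theorem~\ref{thm:real} is of this kind. The substance of Theorem~\ref{thm:real} is the ``only if'' half, and in particular the absence of further components. The set of automorphisms that fix no simplex usually has many components (compare~\cite{HN}), and we must exclude all but one.

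The paper is organised as follows. Section~\ref{sec:background} collects definitions and elementary lemmas. Section~\ref{sec:real} proves Theorem~\ref{thm:real}. We treat four basic families directly, and reduce the other algebras to them by restricting to subalgebras. In Section~\ref{sec:arith} we show that a change of sign of $f_{s_0}$ is always visible on a linear space of extremal vectors of dimension at least $5$, and we deduce Theorems~\ref{thm:padic} and~\ref{thm:global}.

\section{Background and definitions}\label{sec:background}

\subsection{Anisotropic automorphisms}

The simplices of $\Delta(\fg)$ are the proper parabolic subalgebras of $\fg$, and the chambers are the minimal ones. Let $(W,S)$ be the Coxeter system. An \textit{$s$-panel} is a set of all chambers that agree outside their vertices of type $s$. If $\fq$ and $\fq'$ are opposite, and $\fn'$ is the nilradical of $\fq'$, then $\fq\cap\fn'=0$. For chambers the converse holds too.

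\begin{lemma}\label{lem:types}
An anisotropic automorphism acts on types as opposition. Hence it maps every simplex to an opposite simplex, and fixes no simplex.
\end{lemma}

\begin{proof}
Let $C$ be a chamber and $s\in S$. The $s$-panel of $C$ contains a chamber $D$ with $\delta(D,\theta C)=sw_0$. Then $w_0=\delta(D,\theta D)\in\{sw_0,sw_0s^\theta\}$, and so $s^\theta=w_0sw_0$.
\end{proof}

The next lemma is the transversality that makes Lusztig's varieties smooth (see~\cite{Lus}).

\begin{lemma}\label{lem:transverse}
If $\theta$ fixes no simplex, then it fixes no nonzero nilpotent element of $\fg$. If $\theta$ fixes no nonzero nilpotent element, then $\fg=\fb+(1-\theta)\fg$ for every chamber $\fb$.
\end{lemma}

\begin{proof}
The Jacobson--Morozov theorem attaches a canonical proper parabolic subalgebra to each nonzero nilpotent element, and this gives the first claim. Under the Killing form, the orthogonal complement of $\fb+(1-\theta)\fg$ is the space of $\theta$-fixed elements of the nilradical of~$\fb$.
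\end{proof}

In an orthogonal polar space with bilinear form $(\cdot,\cdot)$, two points are opposite if and only if they are not orthogonal. The same holds in the split Cayley hexagon. Its points are all the isotropic points in the space of split octonions of trace zero, and its lines are certain totally isotropic lines~\cite[\S2.4]{HVM}.

\begin{lemma}\label{lem:polar}
Let $\fg$ be orthogonal or split of type $\sG_2$, and let $\theta$ be induced by a similitude $g$ of the natural module. Then $\theta$ is anisotropic if and only if $(v,gv)\neq0$ for all isotropic $v\neq0$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:types}. Conversely, the condition makes the pairing between $U$ and $gU$ nondegenerate for each totally isotropic subspace $U$. In a polar space this says that $U$ and $gU$ are opposite. It says the same for a line $U$ of the hexagon, since otherwise some point of $U$ would be opposite no point of $gU$.
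\end{proof}

\subsection{Real Lie algebras}\label{sec:realbackground}

We refer to~\cite{Kna} for structure theory and classification. Let $\fg$ be real, simple and noncompact, and let $\sigma$ be a Cartan involution with $\fg=\fk\oplus\fp$. Let $K$ be the centraliser of $\sigma$ in $\Aut(\fg)$. This is a compact group that acts faithfully on $\fp$, and we write $K^\circ$ for its identity component. The involution $\sigma$ is anisotropic.

For $0\neq H\in\fp$, let $\fq(H)$ and $\fn(H)$ be the sums of the eigenspaces of $\ad H$ with nonnegative and with positive eigenvalues. Each simplex has the form $\fq(H)$, and the chambers arise from regular $H$.

We use three standard facts.
\begin{compactenum}[(F1)]
\item An isometry of the symmetric space of $\fg$ that fixes no point at infinity fixes a point of the space~\cite[\S6]{BGS}.
\item Every automorphism of a compact Lie algebra with nonzero derived algebra fixes a regular element~\cite{Sie}.
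\item The group $K/K^\circ\cong\Aut(\fg)/\Aut(\fg)^\circ$ has exponent at most $2$ if $\fg$ is absolutely simple and not isomorphic to any $\fso(n,n)$~\cite{Gun}.
\end{compactenum}

\subsection{The quadratic forms of an automorphism}\label{sec:forms}

Now let $\fg$ be split over $\FF$, with simple roots $\alpha_s$, fundamental weights $\omega_s$ and fundamental modules $V_s$. A chamber $C$ stabilises a unique line $\FF v_C$ of $V_s$, and this line depends only on the vertex of type $s$ of $C$. The nonzero vectors on these lines are called \textit{extremal}.

Suppose that $\theta$ acts on types as opposition. Then the twist of $V_s$ by $\theta$ is dual to $V_s$. So there is a nondegenerate bilinear form $\beta_s$ on $V_s$, unique up to a scalar, with
\begin{equation}\label{eq:beta}
\beta_s(\theta(X)u,v)+\beta_s(u,Xv)=0\qquad(X\in\fg,\ u,v\in V_s).
\end{equation}
Put $f_s(v)=\beta_s(v,v)$. The linear form $\beta_s(\cdot,v_C)$ is a highest weight vector of $V_s^*$ for the chamber $\theta C$. Hence $f_s(v_C)\neq0$ if and only if the vertex of type $s$ of $C$ is mapped to an opposite vertex. Thus $\theta$ is anisotropic if and only if no $f_s$ vanishes at an extremal vector.

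If $\FF\subseteq\RR$, the sign of $f_s(v_C)$ depends only on the real chamber $C$. We say that $f_s$ \textit{changes sign} if it takes both signs on real extremal vectors.

\section{Anisotropic automorphisms of real buildings}\label{sec:real}

\subsection{Deformations}

\begin{prop}\label{prop:isotopy}
Let $\fg$ be real semisimple, and let $\theta_t$ $(0\leq t\leq1)$ be a smooth path in $\Aut(\fg)$ such that no $\theta_t$ fixes a nonzero nilpotent element. Then $\Disp(\theta_t)$ does not depend on $t$.
\end{prop}

\begin{proof}
Write $\dot\theta_t\theta_t^{-1}=\ad\xi_t$. By Lemma~\ref{lem:transverse}, the map $(X,Z)\mapsto X-\theta_tX+\theta_tZ$ from $\fg\oplus\fb$ to $\fg$ is surjective for every $t$ and every chamber $\fb$. So we may choose $X\in\fg$ and $Z\in\fb$, depending smoothly on $(t,\fb)$, such that $\xi_t=X-\theta_tX+\theta_tZ$.

The chambers form a compact manifold. Let $\fb_t$ be an integral curve of the time-dependent vector field given by the action of $X(t,\fb)$ at $\fb$. The velocity of $\theta_t\fb_t$ is given by the action of $\xi_t+\theta_tX=X+\theta_tZ$, and $\theta_tZ$ stabilises $\theta_t\fb_t$. So $\fb_t$ and $\theta_t\fb_t$ are both moved by $X(t,\fb_t)$. It follows that $(\fb_t,\theta_t\fb_t)=g_t(\fb_0,\theta_0\fb_0)$ for a path $g_t$ in $\Aut(\fg)^\circ$, and hence $\delta(\fb_t,\theta_t\fb_t)$ is constant. The map $\fb_0\mapsto\fb_t$ is bijective, and the result follows.
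\end{proof}

\subsection{Restriction to subalgebras}\label{sec:restrict}

From here to the end of Section~\ref{sec:outer}, $\fg$ is real simple of rank at least $2$ and $\theta$ is anisotropic. By Lemma~\ref{lem:types}, $\theta$ fixes no point at infinity of the symmetric space. By (F1) we may choose $\sigma$ commuting with $\theta$, and then $\theta$ fixes no nonzero vector of $\fp$. Put
$$
k=\sigma\theta\in K.
$$
Then $k$ preserves types and does not have the eigenvalue $-1$ on $\fp$. We call $k$ \textit{principal} if $k=\exp(\ad Y)$ for some $Y\in\fk$ whose eigenvalues on $\fp$ have modulus less than $\pi$. In that case $\ad Y|_\fp$ is the principal logarithm of $k|_\fp$, so $Y$ is unique. We must show that $k$ is principal.

\begin{lemma}\label{lem:restrict}
Let $\fh$ be a semisimple subalgebra without compact factors that is stable under $\sigma$ and $\theta$. Then $\theta$ is anisotropic on $\Delta(\fh)$. In particular it preserves each simple ideal of $\fh$.
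\end{lemma}

\begin{proof}
Let $H\in\fh\cap\fp$ be regular in $\fh$. By Lemma~\ref{lem:types} we have $\fq(H)\cap\fn(\theta H)=0$. Intersecting with $\fh$ shows that the chamber of $\Delta(\fh)$ defined by $H$ is opposite its image. The last claim is Lemma~\ref{lem:types} for $\fh$.
\end{proof}

Suppose that $k\in K^\circ$, and let $T$ be a maximal torus of $K^\circ$ containing $k$, with Lie algebra $\ft$. We regard weights as elements of $\ft^*$, so that $\exp Y$ acts on a space of weight $\gamma$ by $e^{i\gamma(Y)}$. Let $\Phi_\fp$ be the set of weights of $\fp_\CC$. For $\gamma\in\Phi_\fp$, define
$$
\ell(\gamma)\in(-\pi,\pi)
$$
by requiring that $k$ acts on the weight space of $\gamma$ by $e^{i\ell(\gamma)}$. The function $\ell$ is odd. If $\ell$ is the restriction of a linear function on $\ft^*$, then $k$ is principal.

\begin{lemma}\label{lem:linear}
Let $k\in T$, and let $\fh$ be a noncompact simple subalgebra that is stable under $\sigma$ and $T$. If $k|_\fh$ is principal, then $\ell$ agrees with a linear function on the weights of $(\fh\cap\fp)_\CC$.
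\end{lemma}

\begin{proof}
Let $Y\in\fh\cap\fk$ be the element given by the definition. Since $Y$ is unique and $T$ centralises $k$, the torus $T$ fixes $Y$. So $Y\in\ft$, and $\ell(\gamma)=\gamma(Y)$ for the weights in question.
\end{proof}

\subsection{Four basic families}\label{sec:basic}

\begin{prop}\label{prop:basic}
The element $k$ is principal if $\fg$ is one of the following:
\begin{compactenum}[$(a)$]
\item $\fso(p,q)$ with $p,q\geq2$ and $p+q\geq5$;
\item the split algebra of type $\sG_2$;
\item $\fsl_n(\RR)$ with $n\geq3$;
\item a complex simple Lie algebra.
\end{compactenum}
\end{prop}

\begin{proof}
(a) Let $V=V_+\perp V_-$ be the decomposition of the natural module that corresponds to $\sigma$. The automorphism $\theta$ preserves the isomorphism class of $V$. This needs comment only for $\fso(4,4)$, where it follows from Lemma~\ref{lem:types}. So $\theta$ is induced by a similitude $g$ with multiplier $\pm1$, which preserves or interchanges $V_+$ and $V_-$.

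Consider the isotropic vectors $v=v_++v_-$, where $v_\pm$ are unit vectors of the Euclidean spaces $V_\pm$. If $g$ interchanges $V_+$ and $V_-$, then $(v,gv)$ is linear in $v_+$ for fixed $v_-$. Since $p\geq2$ it has a zero, contrary to Lemma~\ref{lem:polar}. So $g=(A,B)$ with $A$ and $B$ orthogonal, and
$$
(v,gv)=\<v_+,Av_+\>-\<v_-,Bv_-\>.
$$
The first term ranges over the convex hull of the real parts of the eigenvalues of $A$, and the second over that of $B$. These two intervals are disjoint. Replacing $g$ by $-g$ if necessary, we may assume that the first lies above the second.

Now $k$ is induced by $(A,-B)$. Let $e^{ix}$ and $e^{iy}$ be eigenvalues of $A$ and $-B$, with $x,y\in[-\pi,\pi]$. Then $\cos x>-\cos y$, that is,
\begin{equation}\label{eq:angles}
|x|+|y|<\pi.
\end{equation}
So $A$ and $-B$ have principal logarithms, and these define an element $Y\in\fk$. Its eigenvalues on $\fp\cong V_+\otimes V_-$ are the numbers $i(x+y)$, and hence $k$ is principal.

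(b) Here $K=K^\circ\cong\mathrm{SO}(4)$. The natural module is $V_+\perp V_-$, where $V_+$ has weights $0,\pm2b$ and $V_-$ has weights $\pm a\pm b$. Write $\theta=(A,B)$. As in (a), the two intervals are disjoint. The first contains $1$, since $A\in\mathrm{SO}(3)$, and so~(\ref{eq:angles}) holds.

Let $x$, $y_+$, $y_-$ be the angles in $(-\pi,\pi)$ by which $k$ acts on the weight spaces of $2b$, $a+b$, $a-b$. Then $y_+-y_--x$ lies in $2\pi\ZZ$, and by~(\ref{eq:angles}) its modulus is less than $2\pi$. So it is zero, and the principal logarithm of $k$ on $V$ lies in $\ft$. As $\fp$ embeds in $V_+\otimes V_-$, the element $k$ is principal.

(c) Since $k$ preserves types and commutes with $\sigma$, it is conjugation by an orthogonal matrix $A$. Then $\theta$ maps the point $\RR v$ to the hyperplane $(Av)^\perp$, so $\<v,Av\>\neq0$ for all $v\neq0$. Changing the sign of $A$ if necessary, all eigenvalues of $A$ have positive real part. So they have the form $e^{ix}$ with $|x|<\pi/2$. As $\fp$ embeds in the symmetric square of $\RR^n$, we may take $Y=\log A$.

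(d) Here $\fp=i\fk$. If $\theta$ were complex linear, it would fix a nonzero vector of $\fp$ by (F2). So $\theta$ is antilinear. Then $k$ is linear and preserves types, and hence $k\in K^\circ$. The nonzero elements of $\Phi_\fp$ are the roots of $\fk$.

Lift $k$ to the simply connected compact group, and take an irreducible unitary module with regular highest weight $\lambda$. For a chamber $C$, let $v_C$ be a unit vector on the line stabilised by $C$, and put $f(C)=\<kv_C,v_C\>$. The chamber $\sigma C$ stabilises $v_C^\perp$, and $k^{-1}C$ is opposite $\sigma C$. Hence $f(C)\neq0$. The flag manifold is simply connected, so $f$ has a continuous argument. For $\mu\in W\lambda$, let $F(\mu)$ be its value at the $T$-fixed chamber $C_\mu$ whose line has weight $\mu$.

Let $\alpha$ be a root with $n=\<\mu,\alpha^\vee\>>0$. On the orbit of $C_\mu$ under the subgroup $\mathrm{SU}(2)$ attached to $\alpha$, we have
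$$
f=f(C_\mu)\big(r+(1-r)e^{-i\ell(\alpha)}\big)^n,
$$
where $r$ runs from $1$ at $C_\mu$ to $0$ at $C_{s_\alpha\mu}$. Since $|\ell(\alpha)|<\pi$, we obtain
$$
F(\mu)-F(s_\alpha\mu)=\<\mu,\alpha^\vee\>\,\ell(\alpha).
$$
As $\ell$ is odd, this holds for all $\mu$ and $\alpha$. Put $y=\sum_\mu F(\mu)\mu$, and use a $W$-invariant inner product. Then
$$
(y,\alpha)=\frac12\sum_\mu\big(F(\mu)-F(s_\alpha\mu)\big)(\mu,\alpha)=\ell(\alpha)\sum_\mu\frac{(\mu,\alpha)^2}{(\alpha,\alpha)}.
$$
The last sum is positive and independent of $\alpha$, because $W$ acts irreducibly. So $\ell$ is linear.
\end{proof}

\subsection{Outer automorphisms}\label{sec:outer}

Recall that $\fsu(2,2)\cong\fso(2,4)$, $\fsp(4,\RR)\cong\fso(2,3)$, $\fsl_4(\RR)\cong\fso(3,3)$ and $\fso^*(8)\cong\fso(2,6)$. The algebras of rank at least $2$ not covered by Proposition~\ref{prop:basic} fall into three classes.
\begin{compactenum}[(I)]
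\item $\fsu(p,q)$ with $p,q\geq2$ and $p+q\geq5$, $\fso^*(2n)$ with $n\geq5$, $\fe_{6(2)}$, $\fe_{6(-14)}$, and the noncompact real forms of $\sE_7$ and $\sE_8$.
\item $\fsp(2n,\RR)$ with $n\geq3$, $\fsp(p,q)$ with $p,q\geq2$, and $\ff_{4(4)}$.
\item $\fsl_n(\HH)$ with $n\geq3$, $\fe_{6(-26)}$ and $\fe_{6(6)}$.
\end{compactenum}
In classes (I) and (II), a Cartan subalgebra of $\fk$ is a Cartan subalgebra of $\fg$. Its root system $\Phi$ is the disjoint union of the compact roots and the set $\Phi_\fp$ of noncompact roots.

\begin{prop}\label{prop:inner}
If $\fg$ is in class $\mathrm{(I)}$, $\mathrm{(II)}$ or $\mathrm{(III)}$, then $k\in K^\circ$.
\end{prop}

\begin{proof}
In class (III), $\fk$ is $\fsp(n)$, $\ff_4$ or $\fsp(4)$, and so has no outer automorphisms. Moreover $\fp$ is absolutely irreducible. Hence $K=K^\circ\cup\sigma K^\circ$. Zero is a weight of $\fp$, so each element of $K^\circ$ fixes a nonzero vector of $\fp$. Thus $\theta\in\sigma K^\circ$, as required.

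Now let $\fg$ be in class (I) or (II). By (F2), $k$ fixes a regular element of $\fk$. So it normalises a maximal torus $T$ of $K^\circ$ and preserves a positive system of compact roots. Let $\tau$ be the permutation of $\Phi$ induced by $k$, and so also by $\theta$. By (F3) we have $k^2\in K^\circ$. As $k^2$ fixes a regular element of $\ft$, it lies in $T$, and hence $\tau^2=1$. If $\tau=1$ then $k\in T$. So suppose that $\tau\neq1$.

Each $\gamma\in\Phi_\fp$ determines a $\sigma$-stable subalgebra $\fs_\gamma\cong\fsl_2(\RR)$, and $\theta\fs_\gamma=\fs_{\tau\gamma}$. If $\tau\gamma=-\gamma$, then $\theta$ acts as a reflection on the plane $\fs_\gamma\cap\fp$ and fixes a nonzero vector, which is impossible. No compact root is negated by $\tau$ either. So the fixed space of $\tau$ lies in no root hyperplane, and $\tau$ is a diagram automorphism for some base of $\Phi$.

Let $\gamma\in\Phi_\fp$ with $\tau\gamma\neq\gamma$. Such a root exists because $\Phi_\fp$ spans $\ft^*$. The vector $\gamma-\tau\gamma$ is negated by $\tau$, so it is not a root. If $\gamma+\tau\gamma$ is not a root either, then $\theta$ interchanges the two ideals of $\fs_\gamma\oplus\fs_{\tau\gamma}$, contrary to Lemma~\ref{lem:restrict}. So $\gamma+\tau\gamma$ is a root.

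For a diagram automorphism of order $2$ this happens only in type $\sA_{2n}$. Write the roots as $e_i-e_j$ with $-n\leq i,j\leq n$ and $\tau e_i=-e_{-i}$. The roots fixed by $\tau$ are the $e_i-e_{-i}$, and those for which $\gamma+\tau\gamma$ is a root are the $\pm(e_0-e_i)$. So the noncompact roots, viewed as edges on the index set, belong to the graph with edges $\{i,-i\}$ and $\{0,i\}$. This graph has no $4$-cycle. But the noncompact roots of $\fsu(p,q)$ form a complete bipartite graph with parts of sizes $p,q\geq2$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\sigma$ and $Y$ be as in the statement, and put $\theta_t=\sigma\exp(t\ad Y)$ for $0\leq t\leq1$. The eigenvalues of $\theta_t$ on $\fp$ are $-e^{itx}$ with $|x|<\pi$. So its fixed subalgebra lies in $\fk$ and contains no nonzero nilpotent element. Since $\theta_0=\sigma$ is anisotropic, so is $\theta_1$, by Proposition~\ref{prop:isotopy}. Also $\theta_1$ fixes only one point of the symmetric space. This point determines $\sigma$, and then $Y$ is determined too.

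Conversely, let $\theta$ be anisotropic, and use the notation of Section~\ref{sec:restrict}. By Propositions~\ref{prop:basic} and~\ref{prop:inner} we may assume that $\fg$ is in class (I), (II) or (III) and that $k\in T$. We must show that $\ell$ is linear. Lemmas~\ref{lem:restrict} and~\ref{lem:linear} give the following principle.
\begin{quote}
$(*)$ If $\fh$ is stable under $\sigma$ and $T$, and is one of the algebras in Proposition~\ref{prop:basic}, then $\ell$ is linear on the weights of $(\fh\cap\fp)_\CC$.
\end{quote}
Each subalgebra $\fh$ used below is generated by the weight spaces of a set of nonzero weights of $T$.

\smallskip
\noindent\textit{Class} (I). Normalise the roots so that $(\alpha,\alpha)=2$. Fix a compact root $\alpha$, and let $E$ be the set of $\gamma\in\Phi_\fp$ with $(\gamma,\alpha)=-1$. For $\gamma\in E$ put $d(\gamma)=\ell(\gamma+\alpha)-\ell(\gamma)$. We claim that $d$ is constant on $E$.

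If $\gamma\in E$ then $\gamma^*=-\gamma-\alpha\in E$, and $d(\gamma^*)=d(\gamma)$ since $\ell$ is odd. For $\gamma'\in E$ we have $(\gamma^*,\gamma')=1-(\gamma,\gamma')$. So one of $\gamma,\gamma^*$ is equal to $\gamma'$ or has inner product $1$ with it, and we may assume that $(\gamma,\gamma')=1$. Then $\alpha'=\gamma'-\gamma$ is a compact root orthogonal to $\alpha$. The roots $\alpha,\gamma,\alpha'$ form a base of type $\sA_3$ in which only the middle root is noncompact. They generate $\fsu(2,2)$, so $(*)$ gives $d(\gamma)=d(\gamma')$. This proves the claim.

Choose a linear function $L$ on $\ft^*$ whose value on each simple root $\alpha$ of $\fk$ is this constant. Then $\ell-L$ is constant on the weights of each irreducible summand of $\fp_\CC$. If $\fp_\CC$ is irreducible, then $\ell=L$ because both functions are odd. Otherwise $\fp_\CC=\fp^+\oplus\fp^-$, and a weight $\gamma_0$ of $\fp^+$ is independent of the compact roots. We can then also arrange that $L(\gamma_0)=\ell(\gamma_0)$, and again $\ell=L$.

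\smallskip
\noindent\textit{The algebras $\fsp(2n,\RR)$.} Here $\Phi_\fp$ consists of the $\pm(a_i+a_j)$ with $i\leq j$. The roots involving only $a_i$ and $a_j$ generate $\fsp(4,\RR)$. By $(*)$ we have $2\ell(a_i+a_j)=\ell(2a_i)+\ell(2a_j)$, so $\ell$ is linear.

\smallskip
\noindent\textit{The algebras $\fsp(p,q)$.} Here $\Phi_\fp$ consists of the $x+y$ with $x\in\{\pm a_1,\dots,\pm a_p\}$ and $y\in\{\pm b_1,\dots,\pm b_q\}$. If $x'\neq\pm x$ and $y'\neq\pm y$, then the roots $x-x'$, $x'+y$, $y'-y$ generate $\fsu(2,2)$. By $(*)$,
$$
\ell(x+y)-\ell(x'+y)=\ell(x+y')-\ell(x'+y').
$$
Since $p,q\geq2$, we can pass from $x$ to $-x$, and from $y$ to $-y$, through another index. So the identity holds for all $x,x',y,y'$, and $\ell(x+y)=u(x)+w(y)$ for some functions $u$ and $w$. As $\ell$ is odd, $u$ and $w$ can be chosen odd. Hence $\ell$ is linear.

\smallskip
\noindent\textit{The algebras $\ff_{4(4)}$ and $\fe_{6(6)}$.} In both cases the nonzero weights of $T$ on $\fg_\CC$ form a root system of type $\sF_4$. In suitable coordinates the long compact roots are the $\pm2b_i$, and the long elements of $\Phi_\fp$ are the $\pm b_1\pm b_2\pm b_3\pm b_4$. These generate $\fso(4,4)$, so $\ell$ is linear on the long elements of $\Phi_\fp$.

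Up to the Weyl group of $\fk$, a short element of $\Phi_\fp$ is $\gamma=b_1+b_2$, and $\alpha=b_3+b_4$ is a root of $\fk$. The weights in the plane of $\gamma$ and $\alpha$ generate $\fsp(4,\RR)$ in the first algebra and $\fsl_4(\RR)$ in the second. By $(*)$ we have $2\ell(\gamma)=\ell(\gamma+\alpha)+\ell(\gamma-\alpha)$, where $\gamma\pm\alpha$ are long. So $\ell$ is linear.

\smallskip
\noindent\textit{The algebras $\fsl_n(\HH)$ and $\fe_{6(-26)}$.} The nonzero elements of $\Phi_\fp$ are the short roots of $\fk$, which form a root system of type $\sD_n$ or $\sD_4$. If $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are short roots, then the weights in their plane generate $\fsl_3(\CC)$. By $(*)$ we have $\ell(\gamma+\gamma')=\ell(\gamma)+\ell(\gamma')$. Induction on height in the system of short roots shows that $\ell$ is linear.
\end{proof}

\section{Split buildings over $p$-adic fields and number fields}\label{sec:arith}

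\subsection{Changes of sign}

In this subsection $\fg$ is split simple over a subfield $\FF$ of $\RR$, and $\theta$ acts on types as opposition.

\begin{lemma}\label{lem:zero}
Suppose that $\theta$ fixes no nonzero nilpotent element of $\fg$. If $f_s$ vanishes at an $\FF$-rational extremal vector, then $f_s$ changes sign.
\end{lemma}

\begin{proof}
Let $f_s(v)=0$, where $v=v_C$ and the chamber $C=\fb$ is defined over $\FF$. Let $\cO$ be the manifold of real extremal vectors in $V_s\otimes\RR$.

We first show that $\beta_s(\cdot,v)$ takes both signs on every neighbourhood of $v$ in $\cO$. It vanishes at $v_D$ exactly when $\delta(\theta C,D)\leq w_0s$ in the Bruhat order. The real chambers $D$ with $\delta(\theta C,D)=w_0s$ are dense among these. For such a chamber $D$, the extremal vectors of its $s$-panel are the nonzero vectors of a plane, on which $\beta_s(\cdot,v)$ is a nonzero linear form. So both signs occur arbitrarily close to $v_D$, and hence arbitrarily close to $v$.

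Let $G$ be the simply connected Lie group with Lie algebra $\fg\otimes\RR$, and lift $\theta$ to $G$. Consider
$$
\varphi:G\times\cO\times\RR_{>0}\to\cO\times\cO,\qquad \varphi(g,w,r)=(r\theta(g)w,\,gw).
$$
The tangent space of $\cO$ at $v$ is $(\fg\otimes\RR)v$, and the differential of $\varphi$ at $(1,v,1)$ is
$$
(X,Zv,\rho)\mapsto\big((\theta X+Z+\rho)v,\,(X+Z)v\big).
$$
This is surjective, because $\fb v=\FF v$ and $\fg=\fb+(1-\theta)\fg$ by Lemma~\ref{lem:transverse}. So the image of $\varphi$ contains a neighbourhood of $(v,v)$, and $\beta_s$ takes both signs on it. By~(\ref{eq:beta}) we have $\beta_s(\varphi(g,w,r))=rf_s(w)$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:panel}
Suppose that no $f_r$ $(r\in S)$ vanishes at all extremal vectors, and that $f_s$ changes sign. Then some real $s$-panel contains two chambers, both mapped to opposite chambers, at which $f_s$ has different signs.
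\end{lemma}

\begin{proof}
Fix a reduced word $w_0=s_1\cdots s_N$. Consider the sequences $(C_0,\dots,C_N)$ of real chambers in which $C_{i-1}$ and $C_i$ lie in a common $s_i$-panel. They form a manifold, each projection to a $C_i$ is a submersion, and any two chambers are the ends of such a sequence. So the sequences with $f_s$ positive at $C_0$ and negative at $C_N$ form a nonempty open set.

By hypothesis, the chambers that are not mapped to opposites form a closed nowhere dense set. We may therefore choose a sequence in this open set that avoids them. The sign of $f_s$ changes at some step, and this can happen only when $s_i=s$.
\end{proof}

\begin{lemma}\label{lem:propagate}
Suppose that no $f_r$ vanishes at all extremal vectors, and that $\<\alpha_s,\alpha_t^\vee\>=-1$. If $f_s$ does not change sign, then neither does $f_t$.
\end{lemma}

\begin{proof}
For a chamber $C$, let $P_C\subseteq V_s$ be the plane spanned by the extremal vectors of the $s$-panel of $C$. Then $\Lambda^2P_C$ is the line stabilised by $C$ in the irreducible summand of $\Lambda^2V_s$ with highest weight
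$$
\mu=2\omega_s-\alpha_s=\sum_{r\neq s}n_r\omega_r,\qquad n_r=-\<\alpha_s,\alpha_r^\vee\>.
$$
The module of highest weight $\mu$ occurs exactly once in $\Lambda^2V_s$, and exactly once in $\bigotimes_{r\neq s}V_r^{\otimes n_r}$. The forms $\Lambda^2\beta_s$ and $\bigotimes_{r\neq s}\beta_r^{\otimes n_r}$ restrict to nondegenerate forms on it that satisfy~(\ref{eq:beta}). These restrictions are proportional. So, up to nonzero squares and a fixed nonzero constant, the Gram determinant of $\beta_s$ on $P_C$ is $\prod_{r\neq s}f_r(v_C)^{n_r}$.

Every nonzero vector of $P_C$ is extremal, so the symmetric part of $\beta_s$ is semidefinite on $P_C$. A real $2\times2$ matrix with semidefinite symmetric part has nonnegative determinant. Hence the product does not change sign.

Suppose that $f_t$ changes sign, and take the $t$-panel given by Lemma~\ref{lem:panel}. The factors $f_r$ with $r\neq t$ have constant nonzero sign on this panel, and $n_t=1$. So the product changes sign, a contradiction.
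\end{proof}

\begin{prop}\label{prop:sufficient}
Let $\fg$ have one of the types in Theorem~\ref{thm:global}. If $\theta$ fixes no nonzero nilpotent element of $\fg$, and $f_{s_0}$ does not change sign, then $\theta$ is anisotropic on $\Delta(\fg)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:zero}, $f_{s_0}$ has no $\FF$-rational extremal zero. In type $\sB_n$ this suffices, by Lemma~\ref{lem:polar}.

Lemma~\ref{lem:zero} also shows that no $f_r$ vanishes at all extremal vectors. In the other types every node can be reached from $s_0$ by steps $s\to t$ with $\<\alpha_s,\alpha_t^\vee\>=-1$. By Lemma~\ref{lem:propagate} no $f_s$ changes sign. By Lemma~\ref{lem:zero} again, no $f_s$ has an $\FF$-rational extremal zero.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:padic} and~\ref{thm:global}}

The use of a small residue in this subsection follows the treatment of finite buildings in~\cite{DPV}. For each type in Theorem~\ref{thm:global} we choose a set $J\subseteq S$ containing $s_0$:
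$$
\begin{array}{c|c|c|c|c}
\text{type}&\sA_n,\ \sB_n,\ \sD_n&\sC_n&\sE_n&\sF_4\\\hline
J&\{1,2,3,4\}&S&\{1,3,4,5\}&\{2,3,4\}
\end{array}
$$
Then $J$ has type $\sA_4$ or $\sC_m$ with $m\geq3$, and $s_0$ is its node corresponding to the natural module. For a residue $R$ of type $J$, the vectors $v_C\in V_{s_0}$ with $C\in R$ span this natural module, which we denote by $U_R$. Thus $\dim U_R\geq5$, and every nonzero vector of $U_R$ is extremal.

We use two classical results. A quadratic form in at least $5$ variables is isotropic over a $p$-adic field, and it is isotropic over a number field if it is indefinite at every real place~\cite[Chapter~VI]{Lam}. Two quadratic forms in at least $9$ variables over a $p$-adic field have a common nontrivial zero; this is Demyanov's theorem (see~\cite{BLM}).

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Suppose that $\theta$ is anisotropic. If $\fg$ has one of the types in Theorem~\ref{thm:global}, then $f_{s_0}$ has a nontrivial zero on $U_R$, a contradiction. In type $\sB_4$, the forms $(v,v)$ and $(v,gv)$ have a common nontrivial zero, contrary to Lemma~\ref{lem:polar}. Only the six listed types remain.

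For these, let $D$ be a quaternion division algebra with norm form $N$. Subforms of $N$ of dimensions $3$ and $4$ define anisotropic polarities in types $\sA_2$ and $\sA_3$.

For $\sB_2$, $\sB_3$ and $\sD_4$, let $V_+$ be a subform of $N$ of dimension $3$, $4$ and $4$ respectively. Let $V_-$ be the negative of a subform of $V_+$ of dimension $2$, $3$ and $4$ respectively. Then $V_+\perp V_-$ is split, and we take $g=(1,-1)$. If $(v,v)=(v,gv)=0$, then both components of $v$ are isotropic, so $v=0$. Lemma~\ref{lem:polar} applies.

For $\sG_2$, the same argument applies to the automorphism $x+yl\mapsto x-yl$ of the split octonion algebra $D\oplus Dl$, where $l^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1) The conditions are sufficient by Lemma~\ref{lem:transverse} and Proposition~\ref{prop:sufficient}.

Conversely, let $\theta$ be anisotropic. By Lemma~\ref{lem:types} it fixes no simplex and acts on types as opposition. Suppose that $f_{s_0}$ changes sign at every real place. At each such place, consider the real residues $R$ of type $J$ for which $f_{s_0}$ is indefinite on $U_R$. They form an open set, which is nonempty by Lemma~\ref{lem:panel}.

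The residues of type $J$ are the points of a split flag variety, which contains an affine space whose real points are dense. By weak approximation, some residue $R$ defined over the number field lies in all these open sets. If there is no real place, take any $R$. Then $f_{s_0}$ is indefinite on $U_R$ at every real place, so it has a nontrivial rational zero in $U_R$. This zero is extremal, a contradiction.

(2) If $\theta$ has the form in Theorem~\ref{thm:real} at a real place, then it is anisotropic over $\RR$, and hence over the number field.

Conversely, let $\theta$ be anisotropic, and take a real place as in (1). The fixed subalgebra of $\theta$ is toral, so it contains no nonzero nilpotent element over $\RR$. By Proposition~\ref{prop:sufficient} with $\FF=\RR$, the automorphism $\theta$ is anisotropic over $\RR$. Now apply Theorem~\ref{thm:real}.
\end{proof}

\subsection{Concluding comments}\label{sec:comments}

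For the real split Cayley hexagon, in the coordinates of Proposition~\ref{prop:basic}(b), the set $\Phi_\fp$ consists of $\pm a\pm b$ and $\pm a\pm3b$. So every anisotropic automorphism is conjugate to some $\sigma\exp(\ad Y)$ with $Y\in\ft$ and
$$
|a(Y)|+3|b(Y)|<\pi,
$$
and all of these are anisotropic. Thus the anisotropic collineations form a two-parameter family of conjugacy classes. By contrast, the same hexagon has only two classes of nontrivial domestic collineations~\cite{PVM:II}.

Theorem~\ref{thm:real} fails in rank $1$, where any automorphism without a fixed chamber is anisotropic. An example is the isometry $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ of the complex hyperbolic plane. It fixes no boundary point, and it is antiholomorphic, whereas every $\sigma\exp(\ad Y)$ is holomorphic.

For split $\sE_8$, Lemma~\ref{lem:propagate} allows us to replace $s_0$ in Theorem~\ref{thm:global} by any node, and in particular by the node of the adjoint module. Let $\kappa$ be the Killing form. An automorphism of the building $\sE_8(\QQ)$ is then anisotropic if and only if it fixes no simplex and $\kappa(x,\theta x)$ does not change sign on the real long root elements $x$.

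Several cases are not settled here. Theorem~\ref{thm:global} is false for the six types in Theorem~\ref{thm:padic}, since the involutions constructed above also exist over totally imaginary fields, and we do not classify the anisotropic automorphisms of these types over $p$-adic fields or number fields. Our argument does not decide type $\sB_4$ over number fields. We also leave open the non-split buildings over $p$-adic fields and number fields.

\end{document}
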